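\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAd}{\mathcal{A}^{\natural}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
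\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bPv}{\mathbf{P}^{\vee}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lperp}{{}^{\perp}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Homological projective duality from a single window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of homological projective duality,
in the form established by Perry for Lefschetz categories over a general base
scheme. The two categories to be compared lie in one subcategory of the
universal hyperplane section, and the theorem is read off from two
semiorthogonal decompositions of that subcategory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

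\section{Introduction}
\label{section-intro}

The aim of this paper is to give a short proof of the main theorem of
homological projective duality (HPD). The theorem is due to
Kuznetsov~\cite{kuznetsov-HPD} for smooth projective varieties.
Perry~\cite{perry} extended it to linear categories over a base scheme, with
no assumptions of smoothness, properness, or transversality. We prove Perry's
version, assuming only the general facts about adjoints and base change listed
in \S\ref{section-linear}.

\subsection{The HPD theorem}
Let $V$ be a vector bundle of rank $N$ on a scheme $S$. Write $\bP = \bP(V)$
and $\bPv = \bP(V^{\vee})$, with hyperplane classes $H$ and $H'$. A Lefschetz
category over $\bP$ (Definition~\ref{definition-lc}) is in particular a
$\bP$-linear category with a semiorthogonal decomposition
\begin{equation}
\label{right-ld}
\cA = \langle \cA_0, \cA_1(H), \dots, \cA_{m-1}((m-1)H) \rangle,
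\qquad \cA_0 \supset \cA_1 \supset \dots \supset \cA_{m-1}.
\end{equation}
We indicate base change by a subscript. If
$\iota \colon \bH \to \bP \times \bPv$ is the incidence divisor, the
\emph{HPD category} of $\cA$ is the $\bPv$-linear category
\begin{equation*}
\cAd = \{ X \in \cA_{\bH} \mid \iota_* X \in \cA_0 \otimes \Perf(\bPv) \}.
\end{equation*}

\begin{theorem}[{\cite[Theorems 1.4 and 8.7]{perry}}]
\label{main-theorem}
Let $\cA \neq 0$ be a right strong, moderate Lefschetz category over $\bP$ of
length $m$.
\begin{enumerate}
\item \label{main-1}
The category $\cAd$ is a left strong, moderate Lefschetz category over $\bPv$.
Its components $\cAd_j$, $j \leq 0$, are the categories~\eqref{Adj}, and its
length is
\begin{equation*}
n = N - \# \{ i \geq 0 \mid \cA_i = \cA_0 \}.
\end{equation*}
\item \label{main-2}
Let $L \subset V$ be a subbundle of rank $r$, and let
$L^{\perp} \subset V^{\vee}$ be its annihilator, of rank $s = N - r$. There are
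semiorthogonal decompositions
\begin{align*}
\cA_{\bP(L)} & = \langle \cK_L(\cA), \cA_s(H), \dots, \cA_{m-1}((m-s)H) \rangle, \\
\cAd_{\bP(L^{\perp})} & = \langle \cAd_{1-n}((r-n)H'), \dots, \cAd_{-r}(-H'),
\cK'_{L^{\perp}}(\cAd) \rangle,
\end{align*}
in which the $\cA_i$ and $\cAd_j$ are embedded by restriction, and there is an
$S$-linear equivalence $\cK_L(\cA) \simeq \cK'_{L^{\perp}}(\cAd)$.
\end{enumerate}
\end{theorem}

The zero category is excluded only so that the formula for $n$ makes sense. We
also recover the version of the theorem for families of subbundles, the
equivalence ${}^{\natural}(\cAd) \simeq \cA$, and Perry's criterion for
recognizing $\cAd$
(Corollaries~\ref{corollary-families}--\ref{corollary-recognition}).

\subsection{The window}
Put $W = L^{\perp}$, and let $\iota \colon \bH_W \to \bP \times \bP(W)$ be the
incidence divisor. Inside $\cA \otimes \Perf(\bP(W))$ we consider the
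subcategory $\cG$ generated by a triangle of exterior products. For $s = 4$ it
is
\begin{equation*}
\begin{array}{r|cccc}
\cO(-H')  & \cA_0 & \cA_1(H) & \cA_2(2H) & \cA_3(3H) \\
\cO(-2H') & \cA_0 & \cA_1(H) & \cA_2(2H) & \\
\cO(-3H') & \cA_0 & \cA_1(H) & & \\
\cO(-4H') & \cA_0 & & &
\end{array}
\end{equation*}
The \emph{window} $\cT \subset \cA_{\bH_W}$ is the preimage of $\cG$ under
$\iota_*$. The preimage of the left column is $\cAd_{\bP(W)}$, and by Orlov's
Cayley trick the preimage of the top row is $\cK_L(\cA)$.

Twisting by the class $H + H'$ of the divisor sends each of the lower rows
into the row above it. It follows by adjunction that $\cT$ has a
semiorthogonal decomposition with one component for each row, the last being
$\cK_L(\cA)$. Also by adjunction, $\cAd_{\bP(W)}$ is the quotient of $\cT$ by
the pullbacks of the boxes outside the left column. Each of these pullbacks
lies in a single component of the first decomposition. That decomposition
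therefore descends to the quotient, and this gives
Theorem~\ref{main-theorem}\eqref{main-2}. The case $L = 0$ gives the Lefschetz
decomposition of $\cAd$.

\subsection{Related work}
We know of three earlier approaches to the theorem.

Kuznetsov~\cite{kuznetsov-HPD} and Perry~\cite{perry} first construct the
categories $\cAd_j$ by an inductive computation of mutations. They then
compare Fourier--Mukai kernels over adjacent Grassmannians by means of flag
varieties, and prove a splitting property and two generation statements by
separate inductions on $r$.

Thomas~\cite{thomas}, for rectangular decompositions, and
Jiang--Leung--Xie~\cite{JLX}, in general, work over a field and fix $L$. Their
approach is the closest to ours, and we take from it the plan of embedding
both sides in $\cA_{\bH_W}$ and projecting one to the other. They prove full
faithfulness by following objects through a staircase of mutations, and
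generation by a further ``zig-zag'' induction. The paper~\cite{JLX} also treats
nonlinear sections, which we do not consider.

Rennemo~\cite{rennemo}, building on~\cite{BDFIK}, treats subcategories of
derived categories of smooth complex quotient stacks. He embeds the two sides
as different windows in a category of matrix factorizations, and studies their
intersection and its complements. We borrow from this work, and
from~\cite{segal}, the idea of cutting out a subcategory by restricting the
values of one functor. Comparing two windows inside a larger one is an idea
from the work of Halpern-Leistner and Shipman~\cite{HLS}.

Triangular regions already occur in \cite[Lemma 5.6]{kuznetsov-HPD},
\cite[Lemma 7.8]{perry}, and~\cite{thomas, JLX}, as bounds on the cones of
mutations. The new step here is to use the preimage of such a region as the
ambient category. Full faithfulness, semiorthogonality, and generation then
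follow together from one formal lemma. The inductions mentioned above are not
needed, and neither are kernels or matrix factorizations. The new argument
occupies \S\S\ref{subsection-window}--\ref{subsection-proof}. The preparatory
results in \S\S\ref{subsection-quotient}--\ref{section-HPD} are known, and we
prove them to keep the paper self-contained.

\subsection{Organization of the paper}
In \S\ref{section-linear} we list the formalism we use and prove a lemma on
quotients of semiorthogonal decompositions. In \S\ref{section-lefschetz} we
treat Lefschetz categories and their linear sections, and in
\S\ref{section-HPD} the HPD category and the Cayley trick.
Theorem~\ref{main-theorem} is proved in \S\ref{section-main}.

\subsection{Conventions}
Schemes are quasi-compact and separated, and functors are derived. Unadorned
products of schemes and tensor products of categories are taken over $S$.
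Projective bundles parameterize lines. Subcategories are strictly full and
stable, and $\Hom$ denotes morphisms of all degrees. We abbreviate
$X \otimes \cO(aH + bH')$ to $X(a,b)$, and $X(a,0)$ to $X(a)$. Numbered
references to~\cite{perry} follow the arXiv version.

\section{Linear categories and semiorthogonal decompositions}
\label{section-linear}

This section contains the category theory we need. The facts
in \S\ref{subsection-admissible} and \S\ref{subsection-base-change} are
standard, and will often be used without comment.

\subsection{Admissible subcategories}
\label{subsection-admissible}
We write $\langle \cC_1, \dots, \cC_n \rangle$ for the subcategory generated
by a sequence with $\Hom(\cC_l, \cC_k) = 0$ for $l > k$. A subcategory is
\emph{right} (\emph{left}) \emph{admissible} if its inclusion has a right
(left) adjoint, and \emph{admissible} if it has both. The following hold,
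see~\cite{bondal-kapranov}.
\begin{enumerate}[label=(A\arabic*)]
\item \label{A1}
A subcategory $\cD \subset \cC$ is right admissible if and only if
$\cC = \langle \cD^{\perp}, \cD \rangle$, and left admissible if and only if
$\cC = \langle \cD, \lperp\cD \rangle$.
\item \label{A2}
A semiorthogonal sequence of right (left) admissible subcategories generates a
right (left) admissible subcategory.
\item \label{A3}
If a functor with a right (left) adjoint is fully faithful on a right (left)
admissible subcategory, then the image of this subcategory is right (left)
admissible.
\end{enumerate}

\subsection{Base change}
\label{subsection-base-change}
For a scheme $T$, a \emph{$T$-linear category} is a module over $\Perf(T)$ in
small idempotent-complete stable $\infty$-categories~\cite{lurie-HA}. Adjoints
of $T$-linear functors are $T$-linear, because perfect complexes are
dualizable. For a $T$-linear category $\cC$ and a $T$-scheme $T'$ we put
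$\cC_{T'} = \cC \otimes_{\Perf(T)} \Perf(T')$. Tensoring with a linear category
acts on linear functors and natural transformations, and preserves adjunctions
and exact triangles of functors. We use the following facts.
\begin{enumerate}[label=(B\arabic*)]
\item \label{B1}
The objects $C \boxtimes F$, with $C \in \cC$ and $F \in \Perf(T')$, generate
$\cC_{T'}$ up to direct summands. If $T''$ is flat over $T$, then
$\Perf(T'')_{T'} \simeq \Perf(T'' \times_T T')$ \cite[Theorem 1.2]{bzfn}.
\item \label{B2}
Let $g \colon T' \to T''$ be a morphism of $T$-schemes, where $T$ is an
$S$-scheme and $T'$, $T''$ are iterated projective bundles over $S$. By
Grothendieck duality~\cite{lipman-neeman} there are adjoint functors
$g_! \dashv g^* \dashv g_* \dashv g^!$ between $\cC_{T'}$ and $\cC_{T''}$, with
$g^! = g^*(-) \otimes \omega_g$ and $g_! = g_*(- \otimes \omega_g)$. The
projection formula and flat base change hold. If $g$ is a closed embedding of
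codimension $c$, then $\omega_g$ is the determinant of the normal bundle,
shifted by $[-c]$.
\item \label{B3}
A $T$-linear semiorthogonal decomposition of $\cC$ induces one of
$\cC \otimes_{\Perf(T)} \cD$ for any $T$-linear category $\cD$. Its components
and projection functors are obtained by tensoring with $\cD$, and right and
left admissibility are preserved. Indeed, all of these notions can be
expressed through adjunctions and exact triangles of linear functors.
\item \label{B4}
Let $W$ be a vector bundle of rank $s \geq 1$ on $S$, and let $\cC$ be
$S$-linear. For every integer $b$ the functor $C \mapsto C \boxtimes \cO(b)$ is
fully faithful, and
\begin{equation*}
\cC \otimes \Perf(\bP(W)) =
\langle \cC \boxtimes \cO(b), \dots, \cC \boxtimes \cO(b+s-1) \rangle .
\end{equation*}
This is the projective bundle formula (\cite{orlov-bundles}, and
\cite[\S6]{bergh-schnurer} over any base) tensored with $\cC$.
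\end{enumerate}

\subsection{Quotients of semiorthogonal decompositions}
\label{subsection-quotient}
The next lemma is an elementary case of the descent of semiorthogonal
decompositions to Verdier quotients, cf.\ \cite[\S1]{orlov-LG} and
\cite[Corollary 5.19]{bergh-schnurer}.

\begin{lemma}
\label{lemma-quotient}
Let $\cT = \langle \cT_1, \dots, \cT_n \rangle$ and
$\cT_k = \langle \cM_k, \cN_k \rangle$, where each $\cN_k$ is right admissible
in $\cT$. Put $\cN = \langle \cN_1, \dots, \cN_n \rangle$, and let
$q \colon \cT \to \cN^{\perp}$ be left adjoint to the inclusion. Then $q$ is
fully faithful on each $\cM_k$, and
\begin{equation*}
\cN^{\perp} = \langle q(\cM_1), \dots, q(\cM_n) \rangle .
\end{equation*}
\end{lemma}

\begin{proof}
Let $X \in \cM_k$. By~\ref{A2} there is an exact triangle $Y \to X \to X'$
with $Y$ in $\langle \cN_1, \dots, \cN_{k-1} \rangle$ and $X'$ in the right
orthogonal of this category. Both $X$ and $Y$ are right orthogonal to
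$\cN_k, \dots, \cN_n$. Hence $X' \in \cN^{\perp}$, and so $X' = qX$. If
$Z \in \cM_l$ with $l \geq k$, then $\Hom(Z,Y) = 0$, and therefore
\begin{equation*}
\Hom(Z, X) \simeq \Hom(Z, qX) \simeq \Hom(qZ, qX).
\end{equation*}
This proves full faithfulness and semiorthogonality. The $q(\cM_k)$ generate
$\cN^{\perp}$ because $q$ is essentially surjective and kills every $\cN_k$.
\end{proof}

\section{Lefschetz categories}
\label{section-lefschetz}

In this section we recall the definitions of \cite[\S6]{perry} and prove the
elementary properties we need. These go back to \cite{kuznetsov-HPD} and
\cite[Lemmas 2.18 and 2.19]{kuznetsov-lefschetz}.

\subsection{Centers and components}

\begin{definition}
\label{definition-lc}
Let $\cA$ be a $\bP$-linear category with an admissible $S$-linear subcategory
$\cA_0$. For $i \geq 1$ define the \emph{components}
\begin{equation*}
\cA_i = \cA_{i-1} \cap \lperp(\cA_0(-i)), \qquad
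\cA_{-i} = \cA_{1-i} \cap (\cA_0(i))^{\perp}.
\end{equation*}
We call $\cA$ a \emph{Lefschetz category} with \emph{center} $\cA_0$ if the
$\cA_i$ are right admissible, the $\cA_{-i}$ are left admissible, and for some
$m$ we have $\cA_{\pm i} = 0$ for $i \geq m$ and
\begin{equation*}
\cA = \langle \cA_0, \cA_1(1), \dots, \cA_{m-1}(m-1) \rangle
= \langle \cA_{1-m}(1-m), \dots, \cA_{-1}(-1), \cA_0 \rangle .
\end{equation*}
The least such $m$ is the \emph{length}, and $\cA$ is \emph{moderate} if its
length is less than $N$. It is \emph{right strong} if
$\cA_i \cap \cA_{i+1}^{\perp}$ is admissible in $\cA$ for all $i \geq 0$, and
\emph{left strong} if $\cA_{j} \cap \lperp\cA_{j-1}$ is admissible in $\cA$
for all $j \leq 0$.
\end{definition}

Most of the argument uses only the following part of this structure, which is
preserved by base change in $S$.

\begin{setup}
\label{setup}
The category $\cA$ is $\bP$-linear and has an $S$-linear
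decomposition~\eqref{right-ld} with all $\cA_i$ right admissible. We put
$\cA_i = 0$ for $i \geq m$, and $\fa_i = \cA_i \cap \cA_{i+1}^{\perp}$, so that
$\cA_i = \langle \fa_i, \cA_{i+1} \rangle$. For $k \geq 0$ we put
\begin{equation*}
\cU_k = \langle \cA_1(1), \dots, \cA_k(k) \rangle, \qquad
\cF_k = \langle \cA_0, \cU_k \rangle,
\end{equation*}
and we set $\cF_{-1} = 0$. Thus $\cU_k$ is right admissible in $\cA$
by~\ref{A2}, and $\cF_k$ is left admissible by~\ref{A1}.
\end{setup}

\begin{lemma}
\label{lemma-filtration}
In Setup~\ref{setup}, the category $\cF_k$ is generated by
$\cA_0, \cA_0(1), \dots, \cA_0(k)$. In particular,
\begin{equation}
\label{sandwich}
\cU_k \subset \cF_{k-1}(1) \subset \cF_k .
\end{equation}
\end{lemma}

\begin{proof}
For $0 \leq t \leq k < i$, the category $\cA_i(i-t) \subset \cA_{i-t}(i-t)$ is
left orthogonal to $\cA_0$. So $\cA_0(t)$ is right orthogonal to $\cA_i(i)$ for
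all $i > k$, which means that $\cA_0(t) \subset \cF_k$. Conversely, each
component $\cA_t(t)$ of $\cF_k$ lies in $\cA_0(t)$.
\end{proof}

The following lemma will be applied to $\cAd$, with $\bPv$ in place of $\bP$.

\begin{lemma}
\label{lemma-center}
Let $\cB = \langle \cB_{1-n}(1-n), \dots, \cB_{-1}(-1), \cB_0 \rangle$ be a
$\bP$-linear category, where
$0 \neq \cB_{1-n} \subset \dots \subset \cB_0$ are admissible $S$-linear
subcategories. Then $\cB$ is a Lefschetz category of length $n$ with center
$\cB_0$, and its components of negative index are the given ones.
\end{lemma}

\begin{proof}
Put $\cB_{-k} = 0$ for $k \geq n$, and
$\cD_k = \langle \cB_{-k}(-k), \dots, \cB_0 \rangle$. This category is
admissible by~\ref{A2}. It is generated by $\cB_0(-k), \dots, \cB_0$, by the
proof of Lemma~\ref{lemma-filtration} with left and right exchanged. For
$k \geq 1$, the components of index $-k$ and $k$ in
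Definition~\ref{definition-lc} are therefore
\begin{equation*}
\cB_0 \cap (\cD_{k-1}(k))^{\perp} \qquad \text{and} \qquad
\cB_k = \cB_0 \cap \lperp(\cD_{k-1}(-1)).
\end{equation*}
The first is $\cB_{-k}$, since
$\cB_{-k} \subset \cB_0 \subset \cD_k(k) = \langle \cB_{-k}, \cD_{k-1}(k) \rangle$.
For the second, note that $\cD_{k-1}(-1)$ is an admissible subcategory of
$\cD_k$ containing $\cB_{-k}(-k), \dots, \cB_{-1}(-1)$. Its left orthogonal in
$\cD_k$ thus lies in $\cB_0$, and so
$\cD_k = \langle \cD_{k-1}(-1), \cB_k \rangle$. Hence $\cB_k$ is right
admissible, and it vanishes for $k \geq n$ because then $\cD_{k-1} = \cB$.
Iterating the last decomposition gives
$\cB = \cD_{n-1}(n-1) = \langle \cB_0, \cB_1(1), \dots, \cB_{n-1}(n-1) \rangle$.
\end{proof}

\subsection{Twisted primitive components}
In Setup~\ref{setup}, let $\alpha^* \colon \cA \to \cA_0$ be left adjoint to
the inclusion. For $i, k \geq 0$ put
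\begin{equation*}
\fa'_i = \alpha^*(\fa_i(i+1)), \qquad \cP_k = \cA_0 \cap \cF_{k-1}(1).
\end{equation*}
The $\fa'_i$ are the twisted primitive components of~\cite{perry}. The $\cP_k$
increase with $k$, and $\cP_k = \cA_0$ for $k \geq m$.

\begin{lemma}
\label{lemma-primitive}
The functor $\alpha^*$ is fully faithful on each $\fa_i(i+1)$, and
\begin{equation*}
\cF_{k-1}(1) = \langle \cP_k, \cU_k \rangle, \qquad
\cP_k = \langle \fa'_0, \dots, \fa'_{k-1} \rangle .
\end{equation*}
In particular, $\cP_k = 0$ if and only if $\cA_k = \cA_0$.
\end{lemma}

\begin{proof}
By~\eqref{sandwich}, an object of $\cF_{k-1}(1)$ lies in
$\langle \cA_0, \cU_k \rangle$, and its $\cU_k$-component lies in
$\cF_{k-1}(1)$. So its $\cA_0$-component does too. This gives the first
decomposition, with projection to $\cP_k$ given by $\alpha^*$. The remaining
claims follow by applying Lemma~\ref{lemma-quotient} to
$\cF_{k-1}(1) = \langle \cA_0(1), \dots, \cA_{k-1}(k) \rangle$ and
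$\cA_i(i+1) = \langle \fa_i(i+1), \cA_{i+1}(i+1) \rangle$.
\end{proof}

\subsection{Linear sections}

\begin{lemma}
\label{lemma-section}
In Setup~\ref{setup}, let $L \subset V$ be a subbundle of corank $s$, with
embedding $\epsilon \colon \bP(L) \to \bP$. Then $\epsilon^*$ is fully faithful
on $\cA_k$ for $k \geq s$, and
\begin{equation*}
\cA_{\bP(L)} = \langle \cK_L(\cA), \epsilon^*\cA_s(1), \dots,
\epsilon^*\cA_{m-1}(m-s) \rangle,
\end{equation*}
where
$\cK_L(\cA) = \{ D \in \cA_{\bP(L)} \mid (\epsilon_* D)(s-1) \in \cF_{s-1} \}$.
\end{lemma}

\begin{proof}
Let $A \in \cA_k(k)$ and $A' \in \cA_l(l)$ with $s \leq k \leq l$. By the
Koszul resolution, the cone of $A \to \epsilon_*\epsilon^*A$ is an iterated
extension of shifts of the objects $A(-t) \otimes \wedge^t L^{\perp}$,
$1 \leq t \leq s$. These lie in $\cA_{k-t}(k-t)$, so they are right orthogonal
to $A'$. Thus $\Hom(A',A) \simeq \Hom(\epsilon^*A', \epsilon^*A)$. It follows
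that the categories $\cA_k(k)$, $k \geq s$, embed as a semiorthogonal sequence,
and their images are right admissible by~\ref{A3}. By adjunction, the right
orthogonal of this sequence consists of the objects whose pushforward lies in
$\cF_{s-1}$. Now twist by $(1-s)H$.
\end{proof}

\section{The homological projective dual}
\label{section-HPD}

In this section we describe both sides of
Theorem~\ref{main-theorem}\eqref{main-2} inside one category. We work in
Setup~\ref{setup}, and fix a subbundle $L \subset V$ such that $W = L^{\perp}$
has rank $s \geq 1$.

\subsection{The HPD category and its linear sections}
Let $\iota \colon \bH_W \to \bP \times \bP(W)$ be the incidence divisor, and
let $p \colon \bH_W \to \bP$ be the projection. Over $\bP(W)$, the scheme
$\bH_W$ is the projectivization of the corank one subbundle
$\ker(V \otimes \cO \to \cO(H'))$. Applying Lemma~\ref{lemma-section} over the
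base $\bP(W)$ to this subbundle and to
$\cA_{\bP \times \bP(W)} = \cA \otimes \Perf(\bP(W))$, we obtain a
$\bP(W)$-linear decomposition
\begin{equation}
\label{sod-H}
\cA_{\bH_W} = \big\langle \cAd_{\bP(W)}, \,
\iota^*(\cA_1(1) \otimes \Perf(\bP(W))), \dots,
\iota^*(\cA_{m-1}(m-1) \otimes \Perf(\bP(W))) \big\rangle,
\end{equation}
where
\begin{equation}
\label{column}
\cAd_{\bP(W)} = \{ X \in \cA_{\bH_W} \mid
\iota_* X \in \cA_0 \otimes \Perf(\bP(W)) \}.
\end{equation}
For $W = V^{\vee}$ this category is $\cAd$, and~\eqref{sod-H} is the
decomposition which defines $\cAd$ in~\cite{perry}. Since $\bH \to \bPv$ is
flat, \ref{B1} and~\ref{B3} show that~\eqref{sod-H} for general $W$ is the base
change of that decomposition along $\bP(W) \to \bPv$. So~\eqref{column} is the
base change of $\cAd$, in agreement with the notation.

Let $\gamma \colon \cAd_{\bP(W)} \to \cA_{\bH_W}$ be the inclusion and
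$\gamma^*$ its left adjoint. Put
\begin{equation*}
\sigma_W = \gamma^* p^* \colon \cA \to \cAd_{\bP(W)}, \qquad
\sigma = \sigma_{V^{\vee}} \colon \cA \to \cAd .
\end{equation*}
By~\ref{B3}, $\sigma_W$ is $\sigma$ followed by restriction to $\bP(W)$.
By~\eqref{sod-H}, $\sigma$ kills $\cA_i(i)$ for $i \geq 1$, so
$\sigma \simeq \sigma \alpha^*$. The categories in
Theorem~\ref{main-theorem}\eqref{main-1} are
\begin{equation}
\label{Adj}
\cAd_j = \sigma(\cP_{N-1+j}) =
\sigma(\langle \fa'_0, \dots, \fa'_{N-2+j} \rangle), \qquad 1-N \leq j \leq 0,
\end{equation}
and $\cAd_j = 0$ for $j \leq -N$. They are the ones defined in
\cite[\S7.2]{perry}.

\subsection{The Cayley trick}
The scheme $Z = \bP(L) \times \bP(W)$ is contained in $\bH_W$. Let
$\zeta \colon Z \to \bH_W$ be the inclusion and $\pi \colon Z \to \bP(L)$ the
projection. Consider the $S$-linear functors
\begin{equation*}
\Phi = \pi_* \zeta^* \colon \cA_{\bH_W} \to \cA_{\bP(L)}, \qquad
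\Psi = \zeta_! \pi^* \colon \cA_{\bP(L)} \to \cA_{\bH_W},
\end{equation*}
and note that $\Psi$ is left adjoint to $\Phi$. The following is a form of
Orlov's theorem \cite[Proposition 2.10]{orlov-LG}, called ``HPD I''
in~\cite{thomas}.

\begin{proposition}
\label{proposition-cayley}
The functor $\Psi$ is fully faithful, and
\begin{equation}
\label{row}
\Psi(\cK_L(\cA)) = \{ X \in \cA_{\bH_W} \mid
\iota_* X \in \cF_{s-1} \boxtimes \cO(-1) \}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cQ = (W \otimes \cO)/\cO(-H')$. On $\bH_W$ the evaluation map
$W \otimes \cO \to \cO(H)$ factors through $\cQ$. The resulting section of
$\cQ^{\vee}(H)$ cuts out $Z$, which is a projective subbundle of
$\bH_W \to \bP(W)$ of codimension $s-1$ (empty if $L = 0$). So the section is
regular, and by~\ref{B2}
\begin{equation}
\label{Psi-twist}
\Psi(D) \simeq \Psi_0(D)(s-1,-1) \otimes \det W^{\vee}[1-s],
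\qquad \text{where } \Psi_0 = \zeta_* \pi^*.
\end{equation}
Since $\iota\zeta = \epsilon \times \id$, we also have
\begin{equation}
\label{Psi-push}
\iota_* \Psi_0(D) \simeq \epsilon_* D \boxtimes \cO .
\end{equation}
Let $\cD \subset \cA_{\bH_W}$ be generated by the objects $(p^*A)(0,b)$ with
$A \in \cA$ and $1 \leq b \leq s-1$. By adjunction and~\ref{B4},
\begin{equation*}
\cD^{\perp} = \{ X \in \cA_{\bH_W} \mid \iota_*X \in \cA \boxtimes \cO \},
\end{equation*}
so $\Psi_0$ takes values in $\cD^{\perp}$. In view of~\eqref{Psi-twist},
\eqref{Psi-push}, and the description of $\cK_L(\cA)$ in
Lemma~\ref{lemma-section}, it suffices to show that
$\Psi_0 \colon \cA_{\bP(L)} \to \cD^{\perp}$ is an equivalence.

For $A \in \cA$, consider the unit
$p^*A \to \zeta_*\zeta^*p^*A = \Psi_0(\epsilon^*A)$. By the Koszul resolution
of $Z$, its cone is an iterated extension of shifts of
$p^*A(-t) \otimes \wedge^t \cQ$, $1 \leq t \leq s-1$. These objects lie in
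$\cD$, because of the exact sequences
\begin{equation*}
0 \to \wedge^t \cQ \to \wedge^{t+1} W \otimes \cO(H') \to \dots \to
\wedge^s W \otimes \cO((s-t)H') \to 0 .
\end{equation*}
Therefore
\begin{equation}
\label{cayley-hom}
\Hom(\Psi_0(\epsilon^*A), X) \simeq \Hom(p^*A, X)
\qquad \text{for } X \in \cD^{\perp}.
\end{equation}
By~\ref{B1} and the projective bundle formula for $\bP(L) \to S$ and
$\bH_W \to \bP(W)$, the images of $\epsilon^*$ and $\iota^*$ generate
$\cA_{\bP(L)}$ and $\cA_{\bH_W}$ up to summands.

For $X = \Psi_0(D)$, the right side of~\eqref{cayley-hom} is
$\Hom(\pi^*\epsilon^*A, \pi^*D)$, and under this identification $\Psi_0$ acts
on $\Hom(\epsilon^*A, D)$ as the fully faithful functor $\pi^*$. Hence $\Psi_0$
is fully faithful. It has a right adjoint, so it remains to see that an object
$X \in \cD^{\perp}$ which is right orthogonal to its image is zero.
By~\eqref{cayley-hom}, such an $X$ is right orthogonal to all $(p^*A)(0,b)$
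with $0 \leq b \leq s-1$. By~\ref{B4} it is then right orthogonal to the image
of $\iota^*$, and so $X = 0$.
\end{proof}

\section{The main theorem}
\label{section-main}

In this section we prove Theorem~\ref{main-theorem}. Both of its parts come
from a single decomposition, which we state and apply in
\S\ref{subsection-key} and prove in
\S\S\ref{subsection-window}--\ref{subsection-proof}.

\subsection{The key decomposition and its consequences}
\label{subsection-key}

\begin{theorem}
\label{key-theorem}
In Setup~\ref{setup}, let $L \subset V$ be a subbundle such that
$W = L^{\perp}$ has rank $s \geq 1$. Then $\sigma_W$ is fully faithful on
$\cP_{s-1}$, and there is an $S$-linear semiorthogonal decomposition
\begin{equation*}
\cAd_{\bP(W)} = \langle \sigma_W(\cP_1)(0,1-s), \dots,
\sigma_W(\cP_{s-1})(0,-1), \cK' \rangle .
\end{equation*}
The functor $\Phi$ kills the first $s-1$ components, and restricts to an
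equivalence $\cK' \simeq \cK_L(\cA)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
\eqref{main-1} Take $L = 0$ in Theorem~\ref{key-theorem}. Then $s = N$ and
$\bP(L) = \varnothing$, so $\cK' = 0$. By moderateness $\cP_{N-1} = \cA_0$, so
$\sigma$ is fully faithful on $\cA_0$. By Lemma~\ref{lemma-primitive}, we have
$\cP_k = 0$ exactly for $k < N-n$, and hence $\cAd_j = 0$ exactly for
$j \leq -n$. Note that $1 \leq n < N$. Twisting the decomposition of
Theorem~\ref{key-theorem} by $H'$ now gives
\begin{equation*}
\cAd = \langle \cAd_{1-n}((1-n)H'), \dots, \cAd_{-1}(-H'), \cAd_0 \rangle,
\end{equation*}
and Lemma~\ref{lemma-primitive} gives
$\cAd_j = \langle \cAd_{j-1}, \sigma(\fa'_{N-2+j}) \rangle$ for
$2-N \leq j \leq 0$. By~\ref{A2} and Lemma~\ref{lemma-center}, it only remains
to show that each $\sigma(\fa'_i)$ is admissible in $\cAd$.

Since $\sigma \simeq \sigma\alpha^*$, the functor $\sigma$ maps the admissible
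subcategory $\fa_i(i+1)$ fully faithfully onto $\sigma(\fa'_i)$. By~\ref{A3} it
is enough that $\sigma = \gamma^*p^*$ has both adjoints, and only the left
adjoint of $\gamma^*$ is in question. As $\cA$ is right strong, the $\cA_i$,
$i \geq 0$, are admissible. Hence so is $\cC = \lperp\cAd \subset \cA_{\bH}$,
by~\eqref{sod-H}, \ref{B3}, \ref{A3}, and~\ref{A2}. For $X \in \cAd$ there is
thus a morphism $X' \to X$ with $X' \in \lperp\cC$ and cone in $\cC$. For all
$Y \in \cA_{\bH}$ we get
\begin{equation*}
\Hom(X', Y) \simeq \Hom(X', \gamma^*Y) \simeq \Hom(X, \gamma^*Y),
\end{equation*}
so $X \mapsto X'$ is left adjoint to $\gamma^*$.

\eqref{main-2} The first decomposition is Lemma~\ref{lemma-section}. If
$s = 0$, then $\cK_L(\cA)$ and both sides of the second decomposition vanish.
Let $s \geq 1$. For $1 \leq k \leq s-1$ put $j = k+1-N$, so that
$2-N \leq j \leq -r$. Both $\sigma$ and $\sigma_W$ are fully faithful on
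$\cP_k$. Hence restriction to $\bP(W)$ is fully faithful on
$\cAd_j = \sigma(\cP_k)$, and it identifies $\cAd_j((j+r-1)H')$ with
$\sigma_W(\cP_k)(0,k-s)$. Theorem~\ref{key-theorem} therefore gives the second
decomposition, with $\cK'_{L^{\perp}}(\cAd) = \cK'$, together with the
equivalence.
\end{proof}

In the three corollaries below, $\cA$ is as in Theorem~\ref{main-theorem}.
Together they recover \cite[Theorem 8.4, Corollary 8.5, and Theorem 8.9]{perry};
for the first of these, take $S'$ below to be a Grassmannian of $V$.

\begin{corollary}
\label{corollary-families}
Let $S'$ be an $S$-scheme. Then Theorem~\ref{main-theorem}\eqref{main-2} holds
$S'$-linearly for subbundles $L \subset V_{S'}$, with $\cA_i \otimes \Perf(S')$
and $\cAd_j \otimes \Perf(S')$ in place of $\cA_i$ and $\cAd_j$.
\end{corollary}

\begin{proof}
The category $\cA \otimes \Perf(S')$ satisfies Setup~\ref{setup} over $S'$. The
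formation of $\cP_k$, $\cAd$, and $\sigma$ commutes with this base change
by~\ref{B3}, so the same proof applies.
\end{proof}

Let $f \colon \bH \to \bPv$ be the projection. The \emph{left HPD category}
${}^{\natural}(\cAd)$ is the left orthogonal in $(\cAd)_{\bH}$ to the pullbacks
of $\cAd_j(jH') \otimes \Perf(\bP)$, $j \leq -1$. Its center is defined as
$\lambda^! f^*(\cAd_0)$, where $\lambda^!$ is right adjoint to the inclusion of
${}^{\natural}(\cAd)$.

\begin{corollary}
\label{corollary-duality}
There is a $\bP$-linear equivalence ${}^{\natural}(\cAd) \simeq \cA$ which
identifies the centers.
\end{corollary}

\begin{proof}
In Corollary~\ref{corollary-families} take $S' = \bP$, and let $L$ be the
tautological line bundle. Then $\bP(L) = \bP$ and $\bP(W) = \bH$. We have
$\cK' = {}^{\natural}(\cAd)$, and $\cK_L = \cA$ because $m \leq N-1 = s$. So
$\Phi$ gives the equivalence, and $\Phi \lambda^! \simeq \Phi$ on
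$(\cAd)_{\bH}$ by Theorem~\ref{key-theorem}. Here $\zeta$ is the diagonal
$\bH \to \bH \times_{\bPv} \bH$, and $\pi$ is $p \colon \bH \to \bP$. Hence
$\Phi f^*$ is the right adjoint $p_*\gamma \colon \cAd \to \cA$ of $\sigma$.
For $A \in \cA_0$, the cone of the unit $A \to p_*\gamma\sigma A$ is right
orthogonal to $\cA_0$, on which $\sigma$ is fully faithful, and to
$\lperp\cA_0$, which $\sigma$ kills. So the cone vanishes, and
$\Phi\lambda^! f^*(\cAd_0) = p_*\gamma\sigma(\cA_0) = \cA_0$.
\end{proof}

\begin{corollary}
\label{corollary-recognition}
Let $\phi \colon \cB \to \cAd$ be a fully faithful $\bPv$-linear functor with a
left adjoint $\phi^*$. Assume that the sequence $\phi^*(\cAd_j)(jH')$,
$1-n \leq j \leq 0$, is semiorthogonal, and that the image of $p_*\gamma\phi$
is $\cA_0$. Then $\phi$ is an equivalence.
\end{corollary}

\begin{proof}
We must show that $\phi^*$ has no kernel. Suppose that $X \neq 0$ and
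$\phi^*X = 0$. Let $X_j = (\sigma A)(jH')$, with $A \in \cA_0$, be the leftmost
nonzero component of $X$ in the left Lefschetz decomposition of $\cAd$. Let
$X'$ be the fiber of $X \to X_j$. Then $\phi^*X_j \simeq \phi^*X'[1]$, so
semiorthogonality forces $\phi^*X_j = 0$. Thus $\phi^*\sigma A = 0$, and by
adjunction $A$ is left orthogonal to the image $\cA_0$ of $p_*\gamma\phi$. So
$A = 0$, a contradiction.
\end{proof}

\subsection{Two decompositions of the window}
\label{subsection-window}
We return to the situation of Theorem~\ref{key-theorem}. Define the \emph{rows}
\begin{equation*}
\cR_k = \cF_k \boxtimes \cO(k-s) \subset \cA \otimes \Perf(\bP(W)),
\qquad 0 \leq k \leq s-1.
\end{equation*}
By~\ref{B4} and~\ref{A3} they form a semiorthogonal sequence of left admissible
subcategories, and by~\eqref{sandwich}
\begin{equation}
\label{shift}
\cR_{k-1}(1,1) \subset \cR_k \qquad \text{for } 1 \leq k \leq s-1.
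\end{equation}
The triangle and the window are
\begin{equation*}
\cG = \langle \cR_0, \dots, \cR_{s-1} \rangle, \qquad
\cT = \{ X \in \cA_{\bH_W} \mid \iota_* X \in \cG \}.
\end{equation*}
Since $\bH_W$ is a divisor of class $H+H'$, for $Y \in \cA \otimes \Perf(\bP(W))$
we have $\iota^!Y \simeq \iota^*Y(1,1)[-1]$, and the counit fits into an exact
triangle
\begin{equation}
\label{divisor}
\iota_*\iota^! Y \to Y \to Y(1,1).
\end{equation}

\begin{lemma}
\label{lemma-rows}
The functor $\iota^!$ is fully faithful on each of $\cR_0, \dots, \cR_{s-2}$,
and
\begin{equation*}
\cT = \langle \iota^!\cR_0, \dots, \iota^!\cR_{s-2}, \Psi(\cK_L(\cA)) \rangle .
\end{equation*}
\end{lemma}

\begin{proof}
Let $Y \in \cR_k$ and $Y' \in \cR_l$ with $k \leq l \leq s-2$. By~\eqref{shift}
and~\eqref{divisor} we have $\iota^!Y \in \cT$. Since $Y'(1,1) \in \cR_{l+1}$
is left orthogonal to $Y$, the triangle~\eqref{divisor} for $Y'$ gives
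\begin{equation*}
\Hom(Y',Y) \simeq \Hom(\iota_*\iota^!Y', Y) \simeq \Hom(\iota^!Y', \iota^!Y).
\end{equation*}
So $\cR_0, \dots, \cR_{s-2}$ embed as a semiorthogonal sequence in $\cT$, and
their images are left admissible by~\ref{A3}. By adjunction, an object
$X \in \cT$ is left orthogonal to these images if and only if
$\iota_*X \in \cG$ is left orthogonal to $\cR_0, \dots, \cR_{s-2}$. This means
that $\iota_*X \in \cR_{s-1}$, or by~\eqref{row} that $X \in \Psi(\cK_L(\cA))$.
\end{proof}

For $1 \leq k \leq s-1$ we have
$\iota^!\cR_{k-1} = \iota^*(\cF_{k-1}(1) \boxtimes \cO(k-s))$. By
Lemmas~\ref{lemma-primitive} and~\ref{lemma-rows}, this category decomposes as
\begin{equation}
\label{split-row}
\iota^!\cR_{k-1} = \langle \cM_k, \cN_k \rangle, \qquad
\cM_k = \iota^*(\cP_k \boxtimes \cO(k-s)), \quad
\cN_k = \iota^*(\cU_k \boxtimes \cO(k-s)).
\end{equation}
Here $\cM_k \simeq \cP_k$ and $\cN_k \simeq \cU_k$, and $\cN_k$ is right
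admissible in $\cT$ by~\ref{A3}. Put
$\cN = \langle \cN_1, \dots, \cN_{s-1} \rangle$.

\begin{lemma}
\label{lemma-column}
We have $\cT = \langle \cAd_{\bP(W)}, \cN \rangle$.
\end{lemma}

\begin{proof}
Let $\cY$ be generated by the categories $\cU_k \boxtimes \cO(k-s)$,
$1 \leq k \leq s-1$. By~\ref{B3} it is left orthogonal to
$\cA_0 \otimes \Perf(\bP(W))$. By~\ref{B4} the latter is generated by the
categories $\cA_0 \boxtimes \cO(k-s)$, $0 \leq k \leq s-1$. As
$\cF_k = \langle \cA_0, \cU_k \rangle$, it follows that
\begin{equation*}
\cG = \langle \cA_0 \otimes \Perf(\bP(W)), \cY \rangle .
\end{equation*}
By adjunction, the right orthogonal to $\cN$ in $\cT$ consists of the objects
$X \in \cA_{\bH_W}$ with
$\iota_*X \in \cG \cap \cY^{\perp} = \cA_0 \otimes \Perf(\bP(W))$.
By~\eqref{column} this is $\cAd_{\bP(W)}$. Finally, $\cN$ is right admissible
by~\ref{A2}.
\end{proof}

\subsection{Proof of Theorem~\ref{key-theorem}}
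\label{subsection-proof}
Apply Lemma~\ref{lemma-quotient} to the decomposition of
Lemma~\ref{lemma-rows}, using~\eqref{split-row} for the first $s-1$ components
and $\cM_s = \Psi(\cK_L(\cA))$, $\cN_s = 0$ for the last. By
Lemma~\ref{lemma-column} we have $\cN^{\perp} = \cAd_{\bP(W)}$, so $q$ is the
restriction of $\gamma^*$ to $\cT$. We conclude that $\gamma^*$ is fully
faithful on each $\cM_k$, and that
\begin{equation*}
\cAd_{\bP(W)} = \langle \gamma^*\cM_1, \dots, \gamma^*\cM_{s-1}, \cK' \rangle,
\qquad \cK' = \gamma^*\Psi(\cK_L(\cA)).
\end{equation*}
Since $\gamma^*$ is $\bP(W)$-linear, it sends $\iota^*(A \boxtimes \cO(k-s))$
to $(\sigma_W A)(0,k-s)$. So for $k \leq s-1$ the functor $\sigma_W$ is fully
faithful on $\cP_k$, and $\gamma^*\cM_k = \sigma_W(\cP_k)(0,k-s)$. This is the
required decomposition, and $\gamma^*\Psi \colon \cK_L(\cA) \to \cK'$ is an
equivalence.

It remains to describe $\Phi$. We have $\pi_*\cO(bH') = 0$ for
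$1-s \leq b \leq -1$, so $\Phi$ kills $\cM_k$ and $\cN_k$ for $k \leq s-1$. For
$X \in \cT$ the fiber of $X \to \gamma^*X$ lies in $\cN$, and thus
$\Phi\gamma^* \simeq \Phi$ on $\cT$. Hence $\Phi$ kills $\gamma^*\cM_k$ for
$k \leq s-1$, and on $\cK_L(\cA)$ we have
$\Phi\gamma^*\Psi \simeq \Phi\Psi \simeq \id$ by
Proposition~\ref{proposition-cayley}. So $\Phi|_{\cK'}$ is inverse to
$\gamma^*\Psi$. \qed

\begin{thebibliography}{99}

\bibitem{BDFIK}
M.~Ballard, D.~Deliu, D.~Favero, M.~U. Isik, and L.~Katzarkov,
\emph{Homological projective duality via variation of geometric invariant
theory quotients}, J. Eur. Math. Soc. \textbf{19} (2017), 1127--1158.

\bibitem{bzfn}
D.~Ben-Zvi, J.~Francis, and D.~Nadler,
\emph{Integral transforms and Drinfeld centers in derived algebraic geometry},
J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem{bergh-schnurer}
D.~Bergh and O.~M. Schn\"urer,
\emph{Conservative descent for semi-orthogonal decompositions},
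Adv. Math. \textbf{360} (2020), arXiv:1712.06845.

\bibitem{bondal-kapranov}
A.~Bondal and M.~Kapranov,
\emph{Representable functors, Serre functors, and mutations},
Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem{HLS}
D.~Halpern-Leistner and I.~Shipman,
\emph{Autoequivalences of derived categories via geometric invariant theory},
Adv. Math. \textbf{303} (2016), 1264--1299.

\bibitem{JLX}
Q.~Jiang, N.~C. Leung, and Y.~Xie,
\emph{Categorical Pl\"ucker formula and homological projective duality},
J. Eur. Math. Soc. \textbf{23} (2021), arXiv:1704.01050.

\bibitem{kuznetsov-HPD}
A.~Kuznetsov, \emph{Homological projective duality},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 157--220.

\bibitem{kuznetsov-lefschetz}
A.~Kuznetsov,
\emph{Lefschetz decompositions and categorical resolutions of singularities},
Selecta Math. (N.S.) \textbf{13} (2008), 661--696.

\bibitem{lipman-neeman}
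J.~Lipman and A.~Neeman,
\emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image
functor}, Illinois J. Math. \textbf{51} (2007), 209--236.

\bibitem{lurie-HA}
J.~Lurie, \emph{Higher algebra}, 2017, available from the author's website.

\bibitem{orlov-bundles}
D.~Orlov,
\emph{Projective bundles, monoidal transformations, and derived categories of
coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem{orlov-LG}
D.~Orlov,
\emph{Triangulated categories of singularities and equivalences between
Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006), arXiv:math/0503630.

\bibitem{perry}
A.~Perry, \emph{Noncommutative homological projective duality},
Adv. Math. \textbf{350} (2019), 877--972, arXiv:1804.00132.

\bibitem{rennemo}
J.~V. Rennemo,
\emph{The fundamental theorem of homological projective duality via variation
of GIT stability}, arXiv:1705.01437.

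\bibitem{segal}
E.~Segal,
\emph{Equivalences between GIT quotients of Landau--Ginzburg B-models},
Comm. Math. Phys. \textbf{304} (2011), 411--432.

\bibitem{thomas}
R.~P. Thomas, \emph{Notes on homological projective duality},
Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math., vol.~97,
Amer. Math. Soc., 2018, arXiv:1512.08985.

\end{thebibliography}

\end{document}
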